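# Second main theorems for non-archimedean meromorphic mappings and moving targets with truncated counting functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Yamanoi's second main theorem for moving targets, with coefficient $q-2$ and truncation level one, holds over every non-archimedean field of residue characteristic zero. Over these fields we also obtain the Cartan–Nochka coefficient $q-2n+k-1$, with a truncation level depending only on $k$, for moving hyperplanes with rational coefficients. In characteristic $p$ Yamanoi's theorem is false, and the best possible loss in the coefficient has order $\sqrt q$. Over $\mathbf C_p$ we obtain the coefficient $q-1-2\sqrt q$.

*2020 Mathematics Subject Classification:* Primary 30G06, 32H30; Secondary 30D35.

*Key words and phrases:* Nevanlinna theory, second main theorem, non-archimedean field, moving hyperplane, small function.

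## 1. Introduction

For slowly moving targets, the second main theorem with the best coefficient and without truncation is due to Osgood and Steinmetz [St] in dimension one, and to Ru and Stoll [RS] for hyperplanes. Truncating the counting functions at a fixed level is much harder. A series of papers, among them [RW], achieves this at the price of a fixed fraction of the coefficient. This line of work led to the following result.

**Theorem A** (Quang [Q1]). *Let $f:\mathbf C^m\to\mathbf P^n(\mathbf C)$ be a meromorphic mapping. Let $a_1,\dots,a_q$ be moving hyperplanes in general position with $(f,a_j)\not\equiv0$. Let $k+1$ be the rank of $f$ over the field of their coefficients. If $q\ge 2n-k+2$, then outside a set of radii of finite measure*
$$\frac{q-n+k}{n+2}\,T_f(r)\le\sum_{j=1}^qN^{[k]}_{(f,a_j)}(r)+o(T_f(r))+O(\max_jT_{a_j}(r)).$$

In dimension one the optimal statement was reached by Yamanoi, by means of Ahlfors' theory of covering surfaces.

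**Theorem B** (Yamanoi [Y, Theorem 1]). *For $q\ge3$ and $\varepsilon>0$ there is a constant $C(q,\varepsilon)$ with the following property. If $f,a_1,\dots,a_q$ are distinct meromorphic functions on $\mathbf C$ and $f$ is nonconstant, then outside a set of radii of finite measure*
$$(q-2-\varepsilon)T_f(r)\le\sum_{j=1}^qN^{[1]}_{f-a_j}(r)+C(q,\varepsilon)\sum_{j=1}^qT_{a_j}(r)+o(T_f(r)).$$

From now on $\mathbf F$ is an algebraically closed field, complete for a nontrivial non-archimedean absolute value, and $K$ is its residue field. For fixed targets, value distribution theory over $\mathbf F$ is well developed; see [CY], [Q2], [CP]. Ru [R] observed that the second main theorem without truncation follows from the first main theorem, so the whole difficulty lies in the truncation. For moving targets, Escassut and Yang obtained the coefficient $q/3$. The best result known to us is the following.

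**Theorem C** (An and Phuong [AP]). *Let $\mathbf F$ have characteristic zero. Let $f$ be a nonconstant meromorphic function on $\mathbf F$, and let $a_1,\dots,a_q$ $(q\ge5)$ be distinct small functions. Then*
$$\frac{2q}{5}\,T_f(r)\le\sum_{j=1}^qN^{[1]}_{f-a_j}(r)+o(T_f(r)).$$

An and Phuong point out that no non-archimedean counterpart of Theorem B is known. Our purpose is to show that the answer depends on the field. In residue characteristic zero the counterpart holds, and it needs no exceptional set of radii.

**Theorem 1.1.** *Assume that $K$ has characteristic zero. For $q\ge3$ and $\varepsilon>0$ there is a constant $C$, depending only on $q$ and $\varepsilon$, such that any distinct meromorphic functions $f,a_1,\dots,a_q$ on $\mathbf F$ satisfy*
$$(q-2-\varepsilon)T_f(r)\le\sum_{j=1}^qN^{[1]}_{f-a_j}(r)+C\max_jT_{a_j}(r)+O(1)\qquad(r\ge1).$$

In higher dimension we treat the setting of Theorem A for hyperplanes whose coefficients are rational functions. We write $\mathcal R$ for the field generated over $\mathbf F$ by the ratios of the coefficients of each hyperplane.

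**Theorem 1.2.** *Assume that $K$ has characteristic zero. Let $f:\mathbf F\to\mathbf P^n(\mathbf F)$ be a transcendental analytic mapping. Let $a_1,\dots,a_q$ be rational mappings into $\mathbf P^n(\mathbf F)^*$ in general position, with $(f,a_j)\not\equiv0$. Put $k+1=\operatorname{rank}_{\mathcal R}(f)$ and $M=k(k+1)/2$. Then*
$$(q-2n+k-1)T_f(r)\le\sum_{j=1}^qN^{[M]}_{(f,a_j)}(r)+o(T_f(r)).$$

For the remaining fields we prove a bound that is asymptotic to $q$.

**Theorem 1.3.** *Let $f$ be a nonconstant meromorphic function on $\mathbf F$, and let $a_1,\dots,a_q$ be distinct small functions. Assume that $\mathbf F$ has characteristic zero, or that $f$ and $f'$ are algebraically independent over the field of small functions. Then*
$$(q-1-2\sqrt q)\,T_f(r)\le\sum_{j=1}^qN^{[1]}_{f-a_j}(r)+o(T_f(r)).$$

In characteristic $p$ some hypothesis on $f$ is needed, as $p$-th powers show. The next theorem says that the term $\sqrt q$ remains even after all first order differential equations are excluded.

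**Theorem 1.4.** *Let $\mathbf F$ have characteristic $p$, let $Q$ be a power of $p$, and put $q=Q^2$. Let $a_1,\dots,a_q$ be the polynomials $b+cz$ with $b,c\in\mathbb F_Q$. For every $\varepsilon>0$ there is a transcendental meromorphic function $f$ on $\mathbf F$ such that $f$ and $f'$ are algebraically independent over the field of small functions, and*
$$\sum_{j=1}^qN^{[1]}_{f-a_j}(r)\le\Big(q-\big(1-\tfrac1p\big)\sqrt q+\varepsilon\Big)T_f(r)\qquad\text{for all large }r.$$

*Remark.* 1) The coefficient $q-2$ in Theorem 1.1 is best possible, and so is the coefficient $q-n-1$ for $k=n$ in Theorem 1.2. This is seen with constant targets and mappings whose coordinates are high powers.

2) Theorem 1.3 improves Theorem C for $q\ge15$, over every field of characteristic zero.

3) We fall short of a complete answer in two respects. For fields such as $\mathbf C_p$ we do not decide whether the coefficient $q-2$ holds. In Theorem 1.2 we reach neither the truncation level $k$ nor arbitrary small coefficients.

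To prove Theorems 1.1 and 1.2 we replace the Wronskian by a piecewise affine function on the tree of discs of $\mathbf F$. Its change of slope at a disc is governed by rational functions over $K$, and we sum these changes over the tree. Such summations are standard in potential theory on the Berkovich line [BR].

In Theorem 1.1 the estimate at a single disc comes from the function field case of Theorem B; see also [LZZ]. In Theorem 1.2 we use Steinmetz's spaces of monomials, but we form them over $K$ instead of $\mathbf F$. They then split, at every distant disc, into pieces of dimension at most $k+1$. This is what keeps the truncation level fixed.

The auxiliary differential polynomial in Theorem 1.3 is an idea from Diophantine approximation over function fields, going back to Osgood; see [KTV]. Theorem 1.4 uses the classical map $u\mapsto u\times u^Q$ of the projective plane. It was suggested by the curves of unbounded negativity in [CD].

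## 2. Basic notions and auxiliary results from Nevanlinna theory

A *disc* is a set $x=D(c,s)=\{|z-c|\le s\}$ with $s>0$. For an entire function $g=\sum g_i(z-c)^i$ put $|g|_x=\max|g_i|s^i$. This norm is multiplicative and extends to meromorphic functions. For $x=D(0,r)$ we write $|g|_r$.

For a meromorphic function $g\not\equiv0$, let $n_g^{[M]}(t)$ be the number of its zeros in $D(0,t)$, with multiplicities truncated at $M$. Put $N^{[M]}_g(r)=\int_1^rn_g^{[M]}(t)\,dt/t$. We omit $[M]$ when $M=\infty$. For a mapping with reduced representation $f=(f_0:\dots:f_n)$ put
$$\|f\|_r=\max_i|f_i|_r,\qquad T_f(r)=\log\|f\|_r-\log\|f\|_1 .$$
Jensen's formula and the lemma on the logarithmic derivative read
$$N_g(r)-N_{1/g}(r)=\log|g|_r+O(1),\qquad |g'|_r\le|g|_r\qquad(r\ge1).$$
A function $a$ is *small* if $T_a(r)=o(T_f(r))$. The small functions form a differential field $\mathcal S$, over which a nonconstant function $f$ is transcendental.

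**Reduction.** A disc $x=D(c,s)$ is *rational* if $s=|\lambda|$ for some $\lambda\in\mathbf F$. In the coordinate $\zeta=(z-c)/\lambda$ it is the disjoint union of residue classes $B_v$, $v\in K$. A meromorphic function with $|g|_x\le1$ has a reduction $\bar g\in K(\zeta)$, which is nonzero exactly when $|g|_x=1$. In that case $\operatorname{ord}_v\bar g$ is the number of zeros minus the number of poles of $g$ in $B_v$, and $-\operatorname{ord}_\infty\bar g$ is the same difference for $x$. We put $\deg_xg=\deg\bar g$ if $|g|_x=1$, and $\deg_xg=0$ otherwise.

**Slopes.** A real function $U$ on the set of discs is *piecewise affine* if, for all $c$ and $\tau_0$, the function $\tau\mapsto U(D(c,e^\tau))$ on $(-\infty,\tau_0]$ is continuous, and is affine between finitely many break points lying in $\log|\mathbf F^*|$. We use three kinds of slopes of this function:

- $\sigma(x)$ is the right derivative at the disc $x$;
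- $\sigma(B_v)$ is the left derivative at $x$, taken with $c\in B_v$;
- $\sigma(z)$ is the slope at $-\infty$, taken with $c=z$.

The function $U=\log|g|$ is piecewise affine. If $|g|_x=1$, its slopes are
$$\sigma(x)=-\operatorname{ord}_\infty\bar g,\qquad\sigma(B_v)=\operatorname{ord}_v\bar g,\qquad\sigma(z)=\operatorname{ord}_zg .$$
Finite maxima and minima of such functions are again piecewise affine. We write $U(r)$ for $U(D(0,r))$.

**Lemma 2.1.** *Let $U$ be piecewise affine, let $\kappa\in\mathbf R$, and let $S$ be a finite nonempty subset of a disc $x_0$. For a rational disc $x\subset x_0$ meeting $S$, put*
$$A_x=\{v\in K:B_v\cap S\ne\emptyset\},\qquad e(x)=\sigma(x)-\kappa-\sum_{v\in A_x}(\sigma(B_v)-\kappa).$$
*Then only finitely many $e(x)$ are nonzero, and*
$$\sigma(x_0)-\kappa=\sum_{z\in S}(\sigma(z)-\kappa)+\sum_xe(x).$$

**Proof.** The discs contained in $x_0$ and meeting $S$ form a finite tree with root $x_0$ and ends $S$. Subdivide it at its branch points and at the break points of $U$. These are finitely many rational discs, and $e(x)=0$ at all other discs. The slope is constant on each edge, so the sum telescopes. $\square$

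**Lemma 2.2.** *For nonzero entire functions $P_1,P_2$ we have*
$$\sum_{x\subset D(0,t)}\deg_x(P_1/P_2)\le\max\{n_{P_1}(t),n_{P_2}(t)\},$$
*where $x$ runs over rational discs.*

**Proof.** Apply Lemma 2.1 to $U=\log\max\{|P_1|,|P_2|\}$ with $\kappa=0$. Let $S$ consist of $0$ and the zeros of $P_1P_2$ in $D(0,t)$.

If $|P_1|_x\ne|P_2|_x$, then $e(x)=0$. Otherwise scale both norms to $1$, and then
$$e(x)=\max_i\deg\bar P_i-\sum_{v\in K}\min_i\operatorname{ord}_v\bar P_i=\deg_x(P_1/P_2).$$
Discs not meeting $S$ have $\deg_x(P_1/P_2)=0$. Finally $\sigma(z)\ge0$ and $\sigma(D(0,t))\le\max_in_{P_i}(t)$. $\square$

The next lemma is the function field case of Yamanoi's theorem.

**Lemma 2.3.** *Let $K$ have characteristic zero and let $3\le l\le q$. Let $F,b_1,\dots,b_l$ be distinct morphisms $\mathbf P^1\to\mathbf P^1$ over $K$, and put $\beta=\max\deg b_i$. Let $Z$ be the set of points where $F$ agrees with some $b_i$. Then*
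$$(l-2-\varepsilon)\deg F\le\#Z+C_1\beta,$$
*where $C_1$ depends only on $q$ and $\varepsilon$.*

**Proof.** The data are defined over a countable algebraically closed field, so we may assume $K=\mathbf C$. We may also assume that $F$ is nonconstant and, after a constant Möbius transformation, that no $b_i$ is identically $\infty$. Put $Z_i=\{F=b_i\}$.

Apply Theorem B to $F(e^z)$ and $b_i(e^z)$, divide by $T_{e^z}(r)$, and let $r\to\infty$. This gives
$$(l-2-\varepsilon)\deg F\le\sum_i\#Z_i+C(l,\varepsilon)\,l\beta .$$
Since $\#(Z_i\cap Z_j)\le2\beta$, we have $\sum\#Z_i\le\#Z+q^2\beta$. $\square$

We also need Nochka's weights; see [NW, Chapter 4]. The statement over $\mathbf C$ implies the one below, because a finitely generated field of characteristic zero embeds in $\mathbf C$.

**Lemma 2.4** (Nochka). *Let $c_1,\dots,c_q$ be nonzero vectors in a space of dimension $k+1$ over a field of characteristic zero. Assume that any $n+1$ of them span the space and that $q>2n-k+1$. Then there are $\theta>0$ and $\omega_j\in[0,\theta]$ such that:*

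(i) $\sum_j\omega_j=\theta(q-2n+k-1)+k+1$;

(ii) *for every set $R$ of at most $n+1$ indices and all $\rho_j\ge0$, there is $J\subset R$ with $\{c_j\}_{j\in J}$ linearly independent and $\sum_{j\in R}\omega_j\rho_j\le\sum_{j\in J}\rho_j$.*

## 3. Proofs of Theorems 1.1–1.4

### Proof of Theorem 1.1

Take reduced representations $f=f_1/f_0$ and $a_j=a_{j1}/a_{j0}$. Write $T_a=\max_jT_{a_j}$, and put
$$g_j=a_{j0}f_1-a_{j1}f_0,\qquad\Delta_{ij}=a_{i1}a_{j0}-a_{i0}a_{j1},\qquad G=\prod_jg_j,\qquad\Delta=\prod_{i<j}\Delta_{ij}.$$
Then
$$\Delta_{ij}f_0=a_{i0}g_j-a_{j0}g_i,\qquad\Delta_{ij}f_1=a_{i1}g_j-a_{j1}g_i. \tag{3.1}$$
These identities have two consequences. First,
$$\min\{\operatorname{ord}_zg_i,\operatorname{ord}_zg_j\}\le\operatorname{ord}_z\Delta_{ij}. \tag{3.2}$$
Second, for each $r\ge1$,
$$\log|g_j|_r\ge T_f(r)-T_a(r)-O(1)\quad\text{for all }j\text{ but at most one}. \tag{3.3}$$

The functions $y_j=a_{j0}/(f_0g_j)$ satisfy $y_i-y_j=\Delta_{ij}/(g_ig_j)$. Define
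$$U(x)=-\log\max_{i\ne j}|y_i-y_j|_x=\min_{i\ne j}\log\left|\frac{g_ig_j}{\Delta_{ij}}\right|_x .$$
Fix $t\ge1$. We apply Lemma 2.1 with $x_0=D(0,t)$ and $\kappa=1$. The set $S$ consists of $0$ and the zeros of $G\Delta$ in $x_0$.

**Claim 3.1.** *There is a constant $C_2=C_2(q,\varepsilon)$ such that*
$$e(x)\ge-\varepsilon\sum_{i,j,l}\deg_x\frac{\Delta_{il}\,g_j}{\Delta_{jl}\,g_i}-C_2\sum_{i,j,l,m}\deg_x\frac{\Delta_{ij}\Delta_{lm}}{\Delta_{im}\Delta_{lj}},$$
*where the indices in each sum are distinct.*

Indeed, choose $\mu\in\mathbf F$ with $|\mu|=\max|y_i-y_j|_x$, and let $\eta_i\in K(\zeta)$ be the reduction of $(y_i-y_1)/\mu$. Renumber so that $\eta_1,\dots,\eta_l$ are the distinct functions among the $\eta_i$. Then $l\ge2$. For $v\in\mathbf P^1(K)$ put
$$\lambda_v=-\min_{i<j\le l}\operatorname{ord}_v(\eta_i-\eta_j),\qquad h=\sum_v\lambda_v .$$
Thus $h$ is the height of the point $(\eta_2-\eta_1:\dots:\eta_l-\eta_1)$.

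Only the differences of maximal norm affect $U$ near $x$. Hence $\sigma(B_v)=\lambda_v$ and $\sigma(x)=-\lambda_\infty$. Put $A=A_x\cup\{\infty\}$, so that $\#A\ge2$. If $v\notin A$, then $G\Delta$ has no zero in $B_v$, so all $\eta_i-\eta_j$ with $i<j\le l$ are finite and nonzero at $v$. Therefore
$$e(x)=\#A-2-h. \tag{3.4}$$

If $l=2$, then $h=0$ and $e(x)\ge0$. Suppose that $l\ge3$, and put
$$F=\frac{\eta_1-\eta_3}{\eta_2-\eta_3},\qquad b_1=\infty,\qquad b_i=F\,\frac{\eta_i-\eta_2}{\eta_i-\eta_1}\quad(2\le i\le l).$$
These are the images of $\infty,\eta_1,\dots,\eta_l$ under a Möbius transformation over $K(\zeta)$, so they are distinct. We have $b_2=0$ and $b_3=1$. The functions $F$ and $b_i$ $(i\ge4)$ are the reductions of
$$\frac{\Delta_{13}\,g_2}{\Delta_{23}\,g_1}\qquad\text{and}\qquad\frac{\Delta_{i2}\Delta_{31}}{\Delta_{i1}\Delta_{32}},$$
which have norm $1$ at $x$. Put $\beta=\max\deg b_i$. For $3\le i\le l$ we have
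$$\frac{\eta_2-\eta_1}{\eta_i-\eta_1}=1-\frac{b_i}{F}.$$
This shows that $h\le(l-2)(\deg F+\beta)$. It also shows that the set $Z$ of Lemma 2.3 is contained in $A$. We distinguish three cases.

- If $\beta=0$ and $F$ is constant, then $h=0$ and $e(x)\ge0$.
- If $\beta=0$ and $F$ is nonconstant, the Riemann–Hurwitz formula gives $(l-2)\deg F\le\#Z-2$. Again $e(x)\ge0$.
- If $\beta\ge1$, Lemma 2.3 gives $h\le\#A+\varepsilon\deg F+(C_1+q)\beta$. By (3.4), $e(x)\ge-\varepsilon\deg F-(C_1+q+2)\beta$.

The claim is proved.

By the claim and Lemma 2.2,
$$\sum_xe(x)\ge-\varepsilon q^3\big(n_G(t)+n_\Delta(t)\big)-C_2q^4n_\Delta(t).$$
At a point $z\in S$ we have $\sigma(z)=\max_{i\ne j}\operatorname{ord}_z(g_ig_j/\Delta_{ij})$. So (3.2) gives
$$\sigma(z)\ge\max_j\operatorname{ord}_zg_j-\operatorname{ord}_z\Delta\ge\operatorname{ord}_zG-2\operatorname{ord}_z\Delta .$$
Also $\#S\le n_G^{[1]}(t)+n_\Delta(t)+1$. Lemma 2.1 now yields
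$$\sigma(D(0,t))\ge(1-\varepsilon q^3)\,n_G(t)-n^{[1]}_G(t)-C_3n_\Delta(t),$$
with $C_3=C_3(q,\varepsilon)$. Integrating against $dt/t$, we get
$$U(r)\ge(1-\varepsilon q^3)N_G(r)-N_G^{[1]}(r)-C_3N_\Delta(r)-O(1). \tag{3.5}$$

On the other hand, $U(r)\le\log|g_ig_j|_r+O(1)$ for every pair $i\ne j$. Choose a pair containing the exceptional index in (3.3). Jensen's formula then gives
$$U(r)\le N_G(r)-(q-2)\big(T_f(r)-T_a(r)\big)+O(1). \tag{3.6}$$
We have $N_G\le q(T_f+T_a)+O(1)$ and $N_\Delta\le q^2T_a+O(1)$. Every zero of $g_j$ is a zero of $f-a_j$ or a pole of $a_j$. Combining (3.5) and (3.6), we obtain
$$(q-2-\varepsilon q^4)T_f(r)\le\sum_jN^{[1]}_{f-a_j}(r)+C_4T_a(r)+O(1),$$
with $C_4=C_4(q,\varepsilon)$. Replacing $\varepsilon$ by $\varepsilon/q^4$ completes the proof. $\square$

### Proof of Theorem 1.2

We may assume $q>2n-k+1$. Since $f$ is transcendental, $\log r=o(T_f(r))$ and $k\ge1$.

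As $K$ has characteristic zero, the valuation ring of $\mathbf F$ contains a field that maps isomorphically onto $K$. We identify it with $K$. The absolute value is trivial on $K$. We shall use the following fact several times:

$(*)$ *An ultrametric seminorm on a finite-dimensional $K$-vector space takes only finitely many values.*

This holds because vectors with distinct nonzero norms are linearly independent.

**The space $H$.** Represent each $a_j$ by polynomials, let $d_j$ be a nonzero one among them, and put $g_j=(f,a_j)$. We may assume that $f_0,\dots,f_k$ are linearly independent over $\mathcal R$. Write
$$g_j/d_j=\sum_{i=0}^kc_{ji}f_i,\qquad c_{ji}\in\mathcal R .$$
By general position, the vectors $c_j=(c_{j0},\dots,c_{jk})$ satisfy the hypotheses of Lemma 2.4. We call a set $J$ *independent* if $\{c_j\}_{j\in J}$ is linearly independent over $\mathcal R$.

Let $L_s$ be the span over $K$ of the monomials of degree at most $s$ in the $c_{ji}$. Its dimension grows at most polynomially in $s$. Given $\varepsilon>0$, we may therefore fix $s$ with
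$$\dim L_{s+1}\le(1+\varepsilon)w,\qquad w=\dim L_s .$$
Let $\delta$ be a common denominator of $L_{s+1}$, and put
$$H=\sum_{i=0}^k\delta L_{s+1}f_i,\qquad m=\dim_KH\le(1+\varepsilon)(k+1)w .$$
The elements of $H$ are entire functions. For independent $J$, the space $H$ contains the direct sum of the spaces $\delta L_s\,g_j/d_j$, $j\in J$. Define
$$U(x)=\min\sum_{\nu=1}^m\log|h_\nu|_x,$$
the minimum being taken over all $K$-bases $h_1,\dots,h_m$ of $H$.

We check that $U$ is piecewise affine. Fix $c$ and $R$, and expand each $h\in H$ as $\sum h^{(i)}(z-c)^i$. By $(*)$, the norm $|h|_{D(c,R)}$ is bounded below on $H\setminus\{0\}$. Also $|h^{(i)}|R^i\to0$ uniformly on $H$. Hence only boundedly many coefficients affect the norms on the discs $D(c,\rho)$ with $\rho\le R$. By $(*)$, each $|h^{(i)}|$ takes finitely many values. So only finitely many functions $\rho\mapsto|h|_{D(c,\rho)}$ occur on $(0,R]$, and the assertion follows.

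**The slopes of $U$.** Let $x$ be a rational disc. For each value $\gamma$ of $|\cdot|_x$ on $H\setminus\{0\}$, choose $\mu_\gamma\in\mathbf F$ with $|\mu_\gamma|=\gamma$. Let $P_\gamma\subset K[\zeta]$ be the space of reductions of $h/\mu_\gamma$, where $h\in H$ and $|h|_x\le\gamma$. Reduction is $K$-linear, so the dimensions $p_\gamma=\dim P_\gamma$ add up to $m$.

Let $o_v(P_\gamma)$ be the sum of the $p_\gamma$ distinct orders at $v\in K$ of the nonzero elements of $P_\gamma$. Let $d(P_\gamma)$ be the sum of their $p_\gamma$ distinct degrees.

In each $P_\gamma$ choose a basis with distinct orders at $v$, and lift these bases to a basis of $H$. On discs in $B_v$ close to $x$, the norms of its elements are pairwise distinct. So this basis attains the minimum defining $U$ on those discs. The same argument, with distinct degrees, applies to discs slightly larger than $x$. Thus
$$\sigma(B_v)=\sum_\gamma o_v(P_\gamma),\qquad\sigma(x)=\sum_\gamma d(P_\gamma). \tag{3.7}$$

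In characteristic zero, the Wronskian of $P_\gamma$ has order $o_v(P_\gamma)-\binom{p_\gamma}2$ at $v$ and degree $d(P_\gamma)-\binom{p_\gamma}2$. Hence, for every finite set $A\subset K$,
$$\sum_{v\in A}\Big(o_v(P_\gamma)-\binom{p_\gamma}2\Big)\le d(P_\gamma)-\binom{p_\gamma}2. \tag{3.8}$$

**Claim 3.2.** *There is $r_0$ such that $p_\gamma\le k+1$ for all $\gamma$ whenever $x\not\subset D(0,r_0)$.*

Indeed, let $L'$ be the $K$-span of the products of at most $k+1$ elements of $\delta L_{s+1}$. It is a finite-dimensional space of polynomials. By $(*)$, the nonzero coefficients of its elements have only finitely many absolute values. Let $r_0>1$ exceed all ratios of these values.

If $x\not\subset D(0,r_0)$, then $|z|_x>r_0$. So in the norm $|\cdot|_x$, the leading term of a nonzero element of $L'$ is strictly larger than its other terms. Moreover, two elements of $L'$ of equal norm have equal degree.

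Take $h_0,\dots,h_{k+1}\in H$ of norm $\gamma$. By Cramer's rule there is a nontrivial relation $\sum\alpha_\nu h_\nu=0$ with $\alpha_\nu\in L'$. Let $\alpha z^i$ be the leading term of some $\alpha_\nu$ of maximal norm. Then every $\alpha_\nu/(\alpha z^i)$ reduces to a constant, and one of these constants is $1$. Hence the reductions of the $h_\nu/\mu_\gamma$ are linearly dependent over $K$. The claim is proved.

**A lower bound for $U(r)$.** Enlarge $r_0$ so that $D(0,r_0)$ contains all zeros of the $d_j$ and of the determinants $\det(a_{j_0},\dots,a_{j_n})$. Put
$$\mu(z)=\max_{J\text{ independent}}\ \sum_{j\in J}\operatorname{ord}_zg_j .$$
For independent $J$, extend a basis of $\bigoplus_{j\in J}\delta L_sg_j/d_j$ to a basis of $H$. Comparing $U$ with this basis on small discs about $z$, we get
$$\sigma(z)\ge w\,\mu(z)\qquad(|z|>r_0).$$

Apply Lemma 2.1 with $x_0=D(0,t)$ and
$$\kappa=\frac{mk}2\le(1+\varepsilon)wM,\qquad S=\{0\}\cup\{z:r_0<|z|\le t,\ \mu(z)>M\}.$$
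By (3.7) and (3.8),
$$e(x)\ge(\#A_x-1)\sum_\gamma\Big(\frac{p_\gamma k}{2}-\binom{p_\gamma}{2}\Big).$$
If $x\subset D(0,r_0)$, then $\#A_x=1$. Otherwise each term of the sum is nonnegative by Claim 3.2. Thus $e(x)\ge0$ for all $x$. As $\sigma(0)\ge0$, we obtain
$$\frac{\sigma(D(0,t))}{w}\ge\sum_{r_0<|z|\le t}\Big((\mu(z)-M)^+-\varepsilon\mu(z)\Big).$$

At most $n$ of the $g_j$ vanish at a point with $|z|>r_0$. So Lemma 2.4(ii) gives
$$\sum_j\omega_j(\operatorname{ord}_zg_j-M)^+\le(\mu(z)-M)^+ .$$
Integrating, we find
$$\frac{U(r)}{w}\ge\sum_j\omega_j\big(N_{g_j}(r)-N^{[M]}_{g_j}(r)\big)-\varepsilon qT_f(r)-O(\log r). \tag{3.9}$$

**An upper bound for $U(r)$.** Put $m_j(r)=\log(\|f\|_r\|a_j\|_r/|g_j|_r)\ge0$. For independent $J$, the basis used above gives
$$U(r)\le mT_f(r)-w\sum_{j\in J}m_j(r)+O(\log r).$$
By general position, all but $n$ of the numbers $m_j(r)$ are $O(\log r)$. Lemma 2.4(ii) therefore gives
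$$\frac{U(r)}{w}\le(1+\varepsilon)(k+1)T_f(r)-\sum_j\omega_jm_j(r)+O(\log r). \tag{3.10}$$

By Jensen's formula, $m_j+N_{g_j}=T_f+O(\log r)$. From (3.9), (3.10) and Lemma 2.4(i) we conclude that
$$\theta(q-2n+k-1)T_f(r)\le\theta\sum_jN^{[M]}_{g_j}(r)+\varepsilon(q+k+1)T_f(r)+O(\log r).$$
Here $\varepsilon$ is arbitrary and $\theta$ does not depend on it. The theorem is proved. $\square$

### Proof of Theorem 1.3

Write $N_j=N_{f-a_j}$ and $N_j^*=N_j-N^{[1]}_{f-a_j}$. Let $g_j$ be as in the proof of Theorem 1.1. Then $f-a_j=g_j/(f_0a_{j0})$, and $\min\{\operatorname{ord}_zg_j,\operatorname{ord}_zf_0\}\le\operatorname{ord}_za_{j0}$. Hence $N_{g_j}\le N_j+o(T_f)$.

Inequality (3.3) holds in every characteristic. It gives $\sum_jN_j\ge(q-1)T_f-o(T_f)$. So it suffices to show that
$$\sum_jN_j^*(r)\le2\sqrt q\,T_f(r)+o(T_f(r)). \tag{3.11}$$

Below, $\nu(z)$ denotes a sum of terms $|\operatorname{ord}_za|$ over a finite list of nonzero small functions $a$, which we enlarge when needed. Its counting function is $o(T_f)$. We include the differences $a_i-a_j$ in the list. Then at any point, all but one of the functions $f-a_j$ have order at most $\nu(z)$.

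In $\mathcal S[X,Y]$ give $X$ weight $1$ and $Y$ weight $2$.

**Claim 3.3.** *Let $P$ have weighted degree at most $d$, and assume that $P(f,f')\not\equiv0$. If $P(a_j,a_j')\equiv0$ for all $j\in J$, then $\sum_{j\in J}N_j^*\le dT_f+o(T_f)$.*

Indeed, $f_0^dP(f,f')$ is a combination, with small coefficients, of the entire functions
$$f_0^{d-i-2l}f_1^i(f_0f_1'-f_1f_0')^l .$$
Hence $N_{P(f,f')}\le dT_f+o(T_f)$. For $j\in J$, expand $P(f,f')$ in powers of $f-a_j$ and $f'-a_j'$. There is no constant term. So at a zero of $f-a_j$ of order $\mu$, the function $P(f,f')$ has order at least $\mu-1-\nu(z)$. The claim follows.

Take $d=\lfloor2\sqrt q\rfloor$. There are $\lfloor(d+2)^2/4\rfloor>q$ monomials of weight at most $d$. So some nonzero $P$ of weighted degree at most $d$ vanishes at all the points $(a_j,a_j')$. If $P(f,f')\not\equiv0$, then (3.11) follows from Claim 3.3.

Suppose now that $P(f,f')\equiv0$. By hypothesis, $\mathbf F$ then has characteristic zero. Let $P_0$ be an irreducible factor of $P$ with $P_0(f,f')\equiv0$. Since $f$ is transcendental over $\mathcal S$, the polynomial $P_0$ involves $Y$, and $P_1=\partial P_0/\partial Y$ satisfies $P_1(f,f')\not\equiv0$. We divide the indices $j$ into three sets.

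- $J_0$: those with $P_0(a_j,a_j')\not\equiv0$. Expand the equation $P_0(f,f')=0$ at $(a_j,a_j')$. At a zero of $f-a_j$ of order $\mu$, the small function $P_0(a_j,a_j')$ has order at least $\mu-1-\nu(z)$. So $N^*_j=o(T_f)$.
- $J_1$: those with $P_0(a_j,a_j')\equiv P_1(a_j,a_j')\equiv0$. Claim 3.3 gives $\sum_{J_1}N_j^*\le(d-2)T_f+o(T_f)$.
- $J_2$: the remaining indices. Suppose that $f-a_j$ has a zero of order $\mu\ge2$ at a point with $\nu(z)=0$. In the expansion of $P_0(f,f')$, the term $P_1(a_j,a_j')(f'-a_j')$ has order exactly $\mu-1$. All other terms have order at least $\mu$, which is impossible. So the multiple zeros of $f-a_j$ lie in the support of $\nu$.

For $j\in J_2$ and every fixed $m$, it follows that
$$N_j^*\le N_j-N^{[m]}_{f-a_j}+o(T_f).$$
We bound these terms by Steinmetz's argument [St]. Let $L_s$ be the $\mathbf F$-span of the monomials of degree at most $s$ in the $a_j$. Choose $s$ with $\dim L_{s+1}\le(1+\varepsilon)w$, where $w=\dim L_s$.

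The space $L_{s+1}f_0+L_sf_1$ has dimension $m\le(2+\varepsilon)w$. Its Wronskian $W$ is nonzero, and $N_W\le mT_f+o(T_f)$. The space contains $L_sf_0(f-a_j)$. So at a zero of $f-a_j$ of order $\mu$ we have $\operatorname{ord}_zW\ge w(\mu-m)-\nu(z)$. Thus
$$\sum_j\big(N_j-N_{f-a_j}^{[m]}\big)\le(2+\varepsilon)T_f+o(T_f).$$

Adding the three contributions gives $\sum_jN_j^*\le(d+\varepsilon)T_f+o(T_f)$ for every $\varepsilon>0$. This proves (3.11). $\square$

### Proof of Theorem 1.4

Fix $\pi\in\mathbf F$ with $0<|\pi|<1$ and an irrational number $\theta\in(0,1)$. Put
$$u=\Big(\sum_{i\ge0}\pi^{\lceil i^2/\theta\rceil}z^i\Big)^p,\qquad v=\Big(\sum_{i\ge0}\pi^{i^2}z^i\Big)^p,\qquad t=t(r)=\log|v|_r .$$
Then $t$ is asymptotic to a positive multiple of $\log^2r$, and $\log|u|_r=(\theta+o(1))t$. Define $X,Y$ by
$$X+uY+v=0,\qquad X+u^QY+v^Q=0, \tag{3.12}$$
and put
$$f=X+zY=\frac{(u-z)v^Q-(u^Q-z)v}{u^Q-u}.$$
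From this formula we get $T_f(r)=O(t)$ and
$$T_f(r)\ge\log|f|_r-O(1)=\big(Q-(Q-1)\theta+o(1)\big)t. \tag{3.13}$$
In particular $f$ is transcendental and the $a_j$ are small.

A nonzero small function $a$ satisfies $\log|a|_r=o(t)$. Since $\theta$ is irrational, the nonzero terms of a sum $\sum a_{il}u^iv^l$ with small coefficients have distinct norms for large $r$. Hence $u$ and $v$ are algebraically independent over $\mathcal S$.

As $u'=v'=0$, we have $Y=f'$ and $X=f-zf'$. Equations (3.12) give
$$u^Q(Y-Y^Q)=X^Q-X,\qquad v=-X-uY .$$
Moreover $Y\notin\mathbb F_Q$, because $|Y|_r\to\infty$. So $u$ and $v$ are algebraic over $\mathcal S(f,f')$. Therefore $f$ and $f'$ are algebraically independent over $\mathcal S$.

Now let $b,c\in\mathbb F_Q$ and put $\ell=v+cu+b$. Then $\ell^Q=v^Q+cu^Q+b$. So $X-b$ and $Y-c$ solve (3.12) with $\ell$ in place of $v$. Consequently
$$f-b-cz=\ell\cdot\frac{(u-z)\ell^{Q-1}-(u^Q-z)}{u^Q-u}.$$
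The function $\ell$ is the $p$-th power of an entire function, and $|\ell|_r=|v|_r$ for large $r$. Jensen's formula gives
$$N^{[1]}_{f-b-cz}(r)\le\Big(\frac1p+Q-1+\theta+o(1)\Big)t .$$
Summing over the $q=Q^2$ pairs $(b,c)$ and using (3.13), we obtain
$$\limsup_{r\to\infty}\frac{\sum_jN^{[1]}_{f-a_j}(r)}{T_f(r)}\le Q^2\cdot\frac{Q-1+\frac1p+\theta}{Q-(Q-1)\theta}.$$
As $\theta\to0$, the right-hand side tends to $q-(1-\frac1p)\sqrt q$. Choosing $\theta$ small proves the theorem. $\square$

## References

[AP] T. T. H. An and N. V. Phuong, *Non-Archimedean second main theorem sharing small functions*, arXiv:2111.08917.

[BR] M. Baker and R. Rumely, *Potential Theory and Dynamics on the Berkovich Projective Line*, Amer. Math. Soc., 2010.

[CP] T. Cao and J. Peng, *Nevanlinna theory on Berkovich curves*, arXiv:2610.38435.

[CD] R. Cheng and R. van Dobben de Bruyn, *Unbounded negativity on rational surfaces in positive characteristic*, J. Reine Angew. Math. 783 (2022).

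[CY] W. Cherry and Z. Ye, *Non-Archimedean Nevanlinna theory in several variables and the non-Archimedean Nevanlinna inverse problem*, Trans. Amer. Math. Soc. 349 (1997).

[KTV] M. Kim, D. Thakur and J. F. Voloch, *Diophantine approximation and deformation*, Bull. Soc. Math. France 128 (2000).

[LZZ] K. Liu, L. Zhang and S. Zhang, *A curvature proof of Vojta's geometric height inequality*, arXiv:2612.33126.

[NW] J. Noguchi and J. Winkelmann, *Nevanlinna Theory in Several Complex Variables and Diophantine Approximation*, Springer, 2014.

[Q1] S. D. Quang, *Second main theorems for meromorphic mappings and moving hyperplanes with truncated counting functions*, arXiv:1806.01647.

[Q2] S. D. Quang, *Truncated second main theorem for non-Archimedean meromorphic maps*, arXiv:2306.07594.

[R] M. Ru, *A note on $p$-adic Nevanlinna theory*, Proc. Amer. Math. Soc. 129 (2001).

[RS] M. Ru and W. Stoll, *The second main theorem for moving targets*, J. Geom. Anal. 1 (1991).

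[RW] M. Ru and J. T.-Y. Wang, *Truncated second main theorem with moving targets*, Trans. Amer. Math. Soc. 356 (2004), 557–571.

[St] N. Steinmetz, *Eine Verallgemeinerung des zweiten Nevanlinnaschen Hauptsatzes*, J. Reine Angew. Math. 368 (1986).

[Y] K. Yamanoi, *The second main theorem for small functions and related problems*, Acta Math. 192 (2004), 225–294.
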